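\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\PSL}{{\rm PSL}(2,\Z)}
\newcommand{\Isom}{{\rm Isom}(\HdC)}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{A four point inequality for the complex hyperbolic Riley slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

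\begin{abstract}
\noindent
Parker and Will found an explicit disc of discrete free subgroups of ${\rm PU}(2,1)$, each generated by two unipotent maps with unipotent product. We give a short elementary proof of their theorem, valid on the boundary of the disc as well. The polynomial condition defining the disc yields an inequality between four Hermitian forms, by completing a square. An induction on the denominators of Farey fractions then gives discreteness and freeness. The Poincar\'e polyhedron theorem is not needed.
\end{abstract}
{\small AMS classification 51M10, 32M15, 22E40}

\section{Introduction}

\subsection{Context and motivation}

Deciding when two parabolic isometries generate a discrete free group is a classical problem. In ${\rm PSL}(2,\C)$ it leads to the Riley slice of Schottky space; see Keen and Series \cite{KS}. In \cite{PW}, Parker and Will studied an analogue for the complex hyperbolic plane $\HdC$, in which the two generators and their product are unipotent. These groups depend on two real parameters. They are deformations of the $\mathbb R$-Fuchsian group of the thrice punctured sphere.

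The main theorem of \cite{PW} gives a disc $\mathcal Z$ of parameters for which the group is discrete and free. Its proof builds a Ford domain. Triple intersections of isometric spheres are located in geographical coordinates, and are then excluded by computing the discriminant of a quartic and following its roots across the parameter space. The argument ends with a Poincar\'e polyhedron theorem for coset decompositions. Our purpose is to replace these steps by one inequality and one induction.

\subsection{Main definitions and discreteness result}

Let $\mathcal U$ be the set of conjugacy classes of pairs $(A,B)$ in ${\rm SU}(2,1)$ such that $A$, $B$ and $AB$ are unipotent, and $A$, $B$ have no common fixed point in $\partial\HdC$. For $(\alpha_1,\alpha_2)\in(-\pi/2,\pi/2)^2$ put $x_j=\sqrt{2\cos\alpha_j}$. The pair with parameters $(\alpha_1,\alpha_2)$ is
\begin{equation}\label{AB}
A=\begin{bmatrix}
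1 & -x_1x_2^2 & -x_1^2x_2^2e^{-i\alpha_2}\\ 0&1&x_1x_2^2\\ 0&0&1
\end{bmatrix},\qquad
B=\begin{bmatrix}
1&0&0\\ x_1x_2^2e^{-i\alpha_1}&1&0\\ -x_1^2x_2^2e^{i\alpha_2}&-x_1x_2^2e^{i\alpha_1}&1
\end{bmatrix}.
\end{equation}
Every class in $\mathcal U$ contains such a pair (Proposition \ref{normal}). Throughout we write
$$
x=4\cos^2\alpha_1=x_1^4,\qquad y=4\cos^2\alpha_2=x_2^4 .
$$
The polynomial of Parker and Will is
\begin{align*}
\D(x,y)&=x^3y^3-9x^2y^2-27xy^2+81xy-27x-27\\
&=(xy-3)^3-27x(y-1)^2 .
\end{align*}
Their disc $\mathcal Z$ is the set where $\D(x,y)>0$ inside the rectangle $x\geq3$, $y\geq 3/2$ (Section 4.2 of \cite{PW}). The following statement covers $\mathcal Z$ and its boundary, and so contains Theorem 1.1 of \cite{PW}.

\begin{theo}[Parker, Will \cite{PW}]\label{main}
Assume that
\begin{equation}\label{hyp}
y\geq 3/2\quad\mbox{and}\quad \D(x,y)\geq0 .
\end{equation}
Then the group $\la A,B\ra$ is discrete, and it is freely generated by $A$ and $B$.
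\end{theo}

The restriction on $y$ is part of the definition of $\mathcal Z$, although it is not repeated in the statement of Theorem 1.1 of \cite{PW}. It cannot be omitted; see Remark \ref{side}.

\subsection{Ideas for the proof}

The group $\la A,B\ra$ lies in the image of a representation of $\PSL$ in $\Isom$. This attaches a null vector $\bp_v$ to each $v\in\Q\cup\{\infty\}$. Given a negative or null vector $\bz$, call $h_\bz(v)=|\la\bz,\bp_v\ra|^2$ the height of $v$. The only use of $\D$, beyond the bound $xy>3$, is to prove the \emph{four point inequality}
$$
h_\bz(-1)+h_\bz(1)\geq h_\bz(0)+h_\bz(\infty).
$$
We deduce that the Farey neighbours of a fraction which are lower than that fraction are consecutive. Now take $\bz=\bp_\infty$. An induction shows that every fraction is higher than one of its neighbours of smaller denominator. Hence $|\la\bp_u,\bp_v\ra|\geq1$ whenever $u\neq v$, and this keeps all non-trivial elements of the group away from the identity.

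\subsection{Further remarks}

\paragraph{Origin of the ingredients.}
The normal form \eqref{AB} and the antiholomorphic maps $\iota$ and $\varphi$ used below come from \cite{PW}. So does the separation of distant isometric spheres by vertical projection. Section 7.1 of \cite{PW} also studies the sum $h_\bz(-1)+h_\bz(1)$, on the isometric sphere where $h_\bz(0)=h_\bz(\infty)$. What we add is the inequality on the whole of $\HdC\cup\partial\HdC$, and the passage from it to discreteness.

The inequality resembles the local convexity condition in the convex hull construction of Epstein and Penner \cite{EP}. It is proved by adding a multiple of the constraint $\la\bz,\bz\ra\leq0$, a device known as the S-procedure \cite{PT}. The induction is in the spirit of Conway's climbing lemma \cite{Con} and of Bowditch's work on Markoff triples \cite{Bow}. No result from these sources is used in the proof.

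\paragraph{Other discreteness results.}
On the axis $\alpha_2=0$ one finds the even subgroups of the ideal triangle groups of Goldman and Parker \cite{GP}. There the optimal range, which extends beyond $\mathcal Z$, is due to Schwartz \cite{S}, and Gongopadhyay and Pratoussevitch \cite{GoPr} have recently given a short proof using trapping regions and Hermitian forms. On the axis $\alpha_1=0$, Will \cite{W} obtained the range $|\alpha_2|\leq\pi/4$ by bending along an ideal triangulation. Kalane and Parker \cite{KP} gave ping-pong criteria for two unipotent maps with no assumption on their product. We know of no earlier proof for the whole of $\mathcal Z$ other than that of \cite{PW}. The uniformisation of the Whitehead link complement in \cite{PW} is a separate result, which we do not consider.

\subsection{Organisation of the article}

Section \ref{prelim} fixes notation, and Section \ref{param} constructs the representation of the modular group. In Section \ref{spheres} we state the four point inequality and draw the consequence we need. Theorem \ref{main} is proved in Section \ref{induction}. The computation behind the inequality is in Section \ref{tech}.

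\section{Preliminary material}\label{prelim}

\subsection{The complex hyperbolic plane}

We refer to Goldman \cite{Go} for background. Equip $\C^3$, with its standard basis $\be_1,\be_2,\be_3$, with the Hermitian form
$$
\la\bz,\bw\ra=z_1\overline w_3+z_2\overline w_2+z_3\overline w_1 .
$$
The cone $V=\{\bz:\la\bz,\bz\ra\leq0\}$ projectivises to $\HdC\cup\partial\HdC$. The group $\Isom$ consists of the linear maps preserving the form and the antilinear maps sending it to its complex conjugate, taken modulo scalars of modulus one. All these maps preserve $V$ and $|\la\cdot,\cdot\ra|$. Scalars of modulus one do not affect $|\la\cdot,\cdot\ra|$, so we let isometries act on vectors without specifying a lift.

\subsection{The modular group and Farey neighbours}\label{farey}

Let $P(\tau)=\tau+1$ and $J(\tau)=-1/\tau$. We use the following classical facts. The modular group has the presentation
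$$
\PSL=\la P,J\ :\ J^2=(PJ)^3=1\ra .
$$
The elements $P^2$ and $JP^2J$ freely generate a free subgroup, the congruence subgroup of level two. The action of $\PSL$ on $\Q\cup\{\infty\}$ is transitive, and the stabiliser of $\infty$ is $\la P\ra$.

Fractions are in lowest terms, and $\infty=1/0$ has denominator $0$. Two fractions $a=m/n$ and $b=m'/n'$ are \emph{neighbours} if $\epsilon=mn'-m'n$ equals $\pm1$. The neighbours of $\infty$ are the integers. More generally, the element
\begin{equation}\label{link}
\gamma=\begin{bmatrix}\epsilon m&m'\\ \epsilon n&n'\end{bmatrix}\in\PSL
\quad\mbox{satisfies}\quad
\gamma(\infty)=a,\quad \gamma(\epsilon k)=b_k:=\frac{m'+km}{n'+kn},
\end{equation}
so the neighbours of $a$ are the $b_k$ with $k\in\Z$. The denominator of $b_k$ is $|n'+kn|$.

Every fraction $p/q$ with $q\geq2$ has the form $(m+m')/(n+n')$, where $m/n$ and $m'/n'$ are neighbours and $n,n'\geq1$. Indeed, it suffices to solve $pn-qm=1$ with $0<n<q$. Both $m/n$ and $m'/n'$ are then neighbours of $p/q$.

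\section{The parameter space}\label{param}

\subsection{Coordinates}

For completeness, we check that \eqref{AB} accounts for all of $\mathcal U$.

\begin{prop}\label{normal}
Every class in $\mathcal U$ contains a pair of the form \eqref{AB}.
\end{prop}

\begin{proof}
Move the fixed points of $A$ and $B$ to $\be_1$ and $\be_3$. Then
$$
A=\begin{bmatrix}1&-\overline a&c\\0&1&a\\0&0&1\end{bmatrix},\quad
B=\begin{bmatrix}1&0&0\\b&1&0\\d&-\overline b&1\end{bmatrix},\quad
2\Re c=-|a|^2,\quad 2\Re d=-|b|^2,
$$
and $cd\neq0$ as neither map is the identity. The condition ${\rm tr}(AB)=3$ reads $cd=2\Re(\overline ab)$. Thus $cd$ is real and $ab\neq0$. Since $c$ and $d$ have negative real parts, $cd>0$. After a diagonal conjugation we may assume that $d=\overline c$ and $a>0$, whence $|b|=a$ and $\Re b>0$. Write $b=ae^{-i\alpha_1}$ and $c=-|c|e^{-i\alpha_2}$ with $|\alpha_j|<\pi/2$. Our relations become $|c|=ax_1$ and $|c|x_2^2=a^2$. Therefore $a=x_1x_2^2$ and $|c|=x_1^2x_2^2$.
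\end{proof}

\subsection{A representation of the modular group}

Consider the antiholomorphic isometries
$$
\iota(\bz)=\begin{bmatrix}\overline z_3\\ e^{-i\alpha_1}\overline z_2\\ \overline z_1\end{bmatrix},
\qquad
\varphi(\bz)=M\overline\bz,\quad\mbox{where}\quad
M=\begin{bmatrix}1&-x_1e^{-i\alpha_2}&-e^{i\alpha_1}\\0&1&x_1e^{i\alpha_2}\\0&0&1\end{bmatrix}.
$$
Put $\bp_\infty=\be_1$, and $\bp_k=\varphi^k(\be_3)$ for $k\in\Z$. Using $x_1^2=e^{i\alpha_1}+e^{-i\alpha_1}$ we find
\begin{equation}\label{four}
\bp_\infty=\begin{bmatrix}1\\0\\0\end{bmatrix},\quad
\bp_0=\begin{bmatrix}0\\0\\1\end{bmatrix},\quad
\bp_1=\begin{bmatrix}-e^{i\alpha_1}\\x_1e^{i\alpha_2}\\1\end{bmatrix},\quad
\bp_{-1}=\begin{bmatrix}-e^{i\alpha_1}\\-x_1e^{-i\alpha_2}\\1\end{bmatrix}.
\end{equation}

\begin{prop}\label{rep}
There is a homomorphism $\rho:\PSL\longrightarrow\Isom$ with $\rho(P)=\varphi$ and $\rho(J)=\iota$. It sends $P^2$ to $A$ and $JP^2J$ to $B$.
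\end{prop}

\begin{proof}
Clearly $\iota^2$ is the identity. We have $\iota(\bp_1)=-e^{-i\alpha_1}\bp_{-1}$, so the linear map $\varphi\iota$ acts on the basis $(\bp_0,\bp_\infty,\bp_1)$ by
$$
\bp_0\longmapsto\bp_\infty\longmapsto\bp_1\longmapsto-e^{i\alpha_1}\bp_0 .
$$
Its cube is therefore scalar, and $\rho$ exists. Multiplying out gives $\varphi^2=M\overline M=A$ and $\iota A\iota=B$.
\end{proof}

\begin{defi}
For $v=\gamma(\infty)$ with $\gamma\in\PSL$, let $\bp_v=\rho(\gamma)\be_1$. The \emph{height} of $v$ with respect to $\bz\in V$ is
$$
h_\bz(v)=|\la\bz,\bp_v\ra|^2 .
$$
\end{defi}

Since $\varphi(\be_1)=\be_1$, the null vector $\bp_v$ is well defined up to a scalar of modulus one. The notation agrees with \eqref{four}, because $k=P^kJ(\infty)$. For all $\gamma\in\PSL$ we have
\begin{equation}\label{equiv}
h_\bz(\gamma v)=h_{\rho(\gamma)^{-1}\bz}(v).
\end{equation}

The vector $\bp_k$, $k\in\Z$, has third coordinate $1$. Its second coordinate $w_k$ satisfies $w_0=0$ and $w_{k+1}=\overline w_k+x_1e^{i\alpha_2}$, and so
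\begin{equation}\label{centres}
\Re w_k=k\,x_1\cos\alpha_2 .
\end{equation}

\section{Isometric spheres and their intersections}\label{spheres}

From now on we assume \eqref{hyp}. Note that $(xy-3)^3\geq27x(y-1)^2>0$, so
\begin{equation}\label{bounds}
xy>3\quad\mbox{and}\quad xy^2>4 .
\end{equation}

\subsection{The four point inequality}

The next result is proved in Section \ref{tech}, by a direct computation from \eqref{four}.

\begin{prop}\label{key}
Every $\bz\in V$ satisfies $h_\bz(-1)+h_\bz(1)\geq h_\bz(0)+h_\bz(\infty)$.
\end{prop}

\subsection{The spheres containing a given point}

For $k\in\Z$, the equation $h_\bz(k)=h_\bz(\infty)$ defines an isometric sphere $\I_k$, whose interior is given by $h_\bz(k)<h_\bz(\infty)$. We show that the spheres enclosing a given point have consecutive indices.

\begin{prop}\label{interval}
Let $\bz\in V$ and let $j<l<k$ be integers. Suppose that $h_\bz(j)\leq h_\bz(\infty)$ and $h_\bz(k)\leq h_\bz(\infty)$, and that at least one of these inequalities is strict. Then $h_\bz(l)<h_\bz(\infty)$.
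\end{prop}

\begin{proof}
Put $g_n=h_\bz(n)-h_\bz(\infty)$, so that $g_j+g_k<0$. Proposition \ref{key}, together with \eqref{equiv} for $\gamma=P^n$, gives
$$
g_{n-1}+g_{n+1}\geq g_n\qquad(n\in\Z).
$$
If $k-j=2$, this yields $g_l\leq g_j+g_k<0$, as required. We show that the other cases do not occur.

If $k-j=3$, adding the inequalities for $n=j+1$ and $n=j+2$ gives $g_j+g_k\geq0$, a contradiction.

Suppose that $k-j\geq4$. The strict inequality forces $h_\bz(\infty)=|z_3|^2>0$, so we may scale $\bz$ to have $z_3=1$. Then $\bz-\bp_n$ has third coordinate zero, and for $n=j,k$ we obtain
$$
|z_2-w_n|^2=\la\bz-\bp_n,\bz-\bp_n\ra=\la\bz,\bz\ra-2\Re\la\bz,\bp_n\ra\leq2|\la\bz,\bp_n\ra|\leq2 .
$$
By \eqref{centres}, it follows that $4x_1\cos\alpha_2\leq|w_k-w_j|\leq2\sqrt2$. Taking fourth powers gives $xy^2\leq4$, contrary to \eqref{bounds}.
\end{proof}

\section{Applying the Farey induction}\label{induction}

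\subsection{Descent of heights}

\begin{prop}\label{descent}
Let $\bz\in V$ satisfy $h_\bz(\infty)<h_\bz(k)$ for all $k\in\Z$. Then every $d\in\Q$ has a neighbour of strictly smaller denominator and strictly smaller height.
\end{prop}

\begin{proof}
Write $h=h_\bz$ and argue by induction on the denominator of $d$. If $d$ is an integer, the neighbour $\infty$ has the required properties.

Otherwise $d=(m+m')/(n+n')$, where $a=m/n$ and $b=m'/n'$ are neighbours and $n,n'\geq1$. We claim that $a$ or $b$ is lower than $d$. Suppose not. Exchanging $a$ and $b$ if necessary, we have
\begin{equation}\label{contra}
h(d)\leq h(a)\leq h(b).
\end{equation}
List the neighbours $b_k$ of $a$ as in \eqref{link}, so that $b_0=b$ and $b_1=d$. By the inductive hypothesis for $a$, there is a $k$ with $|n'+kn|<n$ and $h(b_k)<h(a)$. The first condition excludes $k\geq1$, and the second excludes $k=0$. Hence $k<0$, and
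$$
h(b_k)<h(a),\qquad h(b_1)\leq h(a).
$$
Let $\gamma$ and $\epsilon$ be as in \eqref{link}. The integer $0$ lies strictly between $\epsilon k$ and $\epsilon$. By \eqref{equiv}, Proposition \ref{interval} applied to $\rho(\gamma)^{-1}\bz$ gives $h(b_0)<h(a)$. This contradicts \eqref{contra}.
\end{proof}

\subsection{Application to our groups}

\begin{theo}\label{modular}
Assume \eqref{hyp}. Then $|\la\bp_u,\bp_v\ra|\geq1$ for all distinct $u,v\in\Q\cup\{\infty\}$, and $\rho$ is injective with discrete image.
\end{theo}

\begin{proof}
By transitivity we may assume that $u=\infty$. For $\bz=\bp_\infty$ we have $h_\bz(\infty)=0$, and $h_\bz(k)=1$ for all $k\in\Z$. Starting at $v\in\Q$ and applying Proposition \ref{descent} repeatedly, we get a chain of neighbours of decreasing heights and denominators. It ends at $\infty$, so its previous term is an integer. Hence $h_\bz(v)\geq1$, which is the first assertion.

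The function
$$
F(g)=|\la\bp_\infty,g\bp_\infty\ra|+|\la\bp_0,g\bp_0\ra|
$$
is continuous on $\Isom$ and vanishes at the identity. Any $\gamma\neq1$ in $\PSL$ moves $\infty$ or $0$, and so $F(\rho(\gamma))\geq1$. Thus the neighbourhood $\{F<1\}$ of the identity contains $\rho(\gamma)$ only for $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $P^2$ and $JP^2J$ freely generate a free group, and $\rho$ sends them to $A$ and $B$. The result follows from Theorem \ref{modular}.
\end{proof}

\begin{rem}
The order three maps $S=\varphi\iota$ and $T=\iota\varphi$ satisfy $A=ST$ and $B=TS$. They generate the image of the index two subgroup $\Z_3*\Z_3$ of $\PSL$. So we also recover the result of \cite{PW} that $\la S,T\ra$ is discrete and isomorphic to $\Z_3*\Z_3$. Moreover, by Proposition \ref{descent}, a point outside all the $\I_k$ satisfies $h_\bz(\infty)<h_\bz(v)$ for every $v\in\Q$. The common exterior of these spheres is therefore the open Ford domain of $\la S,T\ra$.
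\end{rem}

\begin{rem}\label{side}
The set $\{\D>0\}$ also has points outside the rectangle that contains $\mathcal Z$. For $(\alpha_1,\alpha_2)=(0,\pi/3)$ we have $\D(x,y)=\D(4,1)=1$. Here $ST^{-1}$ has a lift to ${\rm SU}(2,1)$ of trace $2$, with eigenvalues $1$ and $e^{\pm i\pi/3}$. Consequently $[A,B]=(ST^{-1})^3$ has order two, and $\la A,B\ra$ is not free.
\end{rem}

\section{Technicalities: proof of Proposition \ref{key}}\label{tech}

Define
$$
r=\frac{3(y-1)}{xy-3},\qquad \kappa=\frac{y+2r}{2+r}.
$$
Since $0<xy-3\leq4y-3$ and $y\geq3/2$, we have $r\geq1/2$. Hence $y+r\geq2$, that is $\kappa\geq1$.

Let $\bz\in V$, and put $u=z_1-e^{-i\alpha_1}z_3$ and $w=x_1z_2$. From \eqref{four} we get $h_\bz(0)=|z_1|^2$, $h_\bz(\infty)=|z_3|^2$ and
$$
h_\bz(1)+h_\bz(-1)=|u+e^{-i\alpha_2}w|^2+|u-e^{i\alpha_2}w|^2
\geq2|u|^2+2|w|^2-4|\sin\alpha_2|\,|u|\,|w| .
$$
Add to the right hand side the non-positive quantity
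$$
rx_1^2\la\bz,\bz\ra=r|w|^2+2rx_1^2\,\Re(z_1\overline z_3).
$$
Completing the square in $|w|$ gives
$$
2|u|^2+(2+r)|w|^2-4|\sin\alpha_2|\,|u|\,|w|\geq\Bigl(2-\frac{4-y}{2+r}\Bigr)|u|^2=\kappa|u|^2 .
$$
Now $|u|^2=|z_1|^2+|z_3|^2-2\Re(e^{i\alpha_1}z_1\overline z_3)$. Writing $\lambda=\kappa e^{i\alpha_1}-rx_1^2$, we conclude that
$$
h_\bz(1)+h_\bz(-1)-h_\bz(0)-h_\bz(\infty)\geq(\kappa-1)\bigl(|z_1|^2+|z_3|^2\bigr)-2\Re(\lambda z_1\overline z_3).
$$
It remains to show that $|\lambda|\leq\kappa-1$. We have $|\lambda|^2=\kappa^2-\kappa xr+xr^2$, and therefore
\begin{align*}
(2+r)\bigl((\kappa-1)^2-|\lambda|^2\bigr)
&=(2+r)(1-xr^2)+(y+2r)(xr-2)\\
&=(xy-3)r-2(y-1)-xr^3\\
&=\frac{(y-1)\,\D(x,y)}{(xy-3)^3}\ \geq\ 0 .
\end{align*}
Since $\kappa\geq1$, this proves the proposition. \qed

\end{document}
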